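\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\Pt}{\cls{P}}
\newcommand{\BPP}{\cls{BPP}}
\newcommand{\NP}{\cls{NP}}
\newcommand{\MA}{\cls{MA}}
\newcommand{\prP}{\cls{prP}}
\newcommand{\prBPP}{\cls{prBPP}}
\newcommand{\prZPP}{\cls{prZPP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Derandomizing Languages but Not Promise Problems\\Relative to an Algebraic Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that algebrizing techniques cannot derive $\prP=\prBPP$, or even $\NP=\MA$, from $\Pt=\BPP$. The previously known barrier covered only relativizing techniques. We build an oracle and a low-degree extension relative to which every bounded-error language can be derandomized with constant-factor slowdown, while a zero-error promise problem needs deterministic time $2^{n^{\Omega(1)}}$ and a language in $\MA$ needs nondeterministic time $2^{n^{\Omega(1)}}$. The barrier holds both for algebrization (Aaronson and Wigderson) and for affine relativization (Ayd{\i}nl{\i}o\u{g}lu and Bach).
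\end{abstract}


\section{Introduction} \label{sec:intro}

A randomized algorithm decides a \emph{language} if on every input its acceptance probability is at most $1/3$ or at least $2/3$. It solves a \emph{promise problem} if it has this gap on the inputs we care about. Accordingly, ``randomness doesn't help'' has two readings: $\Pt=\BPP$ for languages, and $\prP=\prBPP$ for promise problems. The best-known consequences of derandomization are proved from the second reading. These include $\NP=\MA$, circuit lower bounds for $\cls{NEXP}$ \cite{IKW02}, and the derandomization of search problems \cite{Gol11}. Whether the first reading implies the second is a basic open question; see \cite{KRC00,For01,Imp02} for comparisons of the two. A pseudodeterministic algorithm for estimating a circuit's acceptance probability would give a positive answer \cite{DPVV22}.

A positive answer cannot relativize, since there are oracles relative to which $\Pt=\BPP$ and $\prP\ne\prBPP$ \cite{KRC00,For01}. This leaves room for arithmetization, which has already drawn strong conclusions from hypotheses about languages. Using it, \cite{KI04} deduced from $\Pt=\BPP$ that $\cls{NEXP}$ lacks small boolean circuits or the permanent lacks small arithmetic circuits. Building on \cite{IW01}, the work \cite{OS17} showed that derandomizing languages is \emph{equivalent} to estimating acceptance probabilities, if one settles for subexponential-time simulations that succeed on average and infinitely often.

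The reach of such arguments is modeled by \emph{algebrization} \cite{AW09}, in which machines may query a low-degree extension $\At$ of an oracle $A$. We show that the full implication is out of their reach.

\begin{theorem} \label{thm:linear}
There exist an oracle $A$ and an extension $\At$ such that, with $\tau(n)=2^{n^{1/4}}$:
\begin{enumerate}
\item[(a)] $\cls{BPTIME}^{\At}(t)\subseteq\cls{DTIME}^A(t)$ for every time-constructible $t(n)\ge n$.
\item[(b)] $\prZPP^A\not\subseteq\cls{prDTIME}^{\At}(\tau)$.
\item[(c)] $\MA^A\not\subseteq\cls{NTIME}^{\At}(\tau)$.
\end{enumerate}
The extension is multilinear over every finite field of characteristic $2$, and has individual degree at most $2$ over every other finite field.
\end{theorem}

In each part, the extension is given to the side that makes the statement stronger. So the hypothesis $\Pt=\BPP$ holds, and the conclusions $\prP=\prBPP$ and $\NP=\MA$ fail, however access to $A$ and $\At$ is distributed. The theorem also covers \emph{affine relativization} \cite{AB18}, where all machines use one oracle that evaluates the multilinear extension of $A$ in characteristic $2$. That oracle can answer queries to $A$ and is a part of $\At$. Hence relative to it,
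\[\Pt=\BPP\qquad\qquad\prP\ne\prZPP\qquad\qquad\NP\ne\MA.\]

Brute force solves the hard problems in (b) and (c) with $O(2^n)$ queries. By allowing a quadratic slowdown in the derandomization, we bring the lower bounds much closer to this.

\begin{theorem} \label{thm:quadratic}
\autoref{thm:linear} also holds with $\cls{DTIME}^A(t^2)$ in part (a) and $\tau(n)=2^{n/\log^3n}$.
\end{theorem}

The closest earlier results are lower bounds for pseudodeterminism. Some partial functions are easy for randomized algorithms although all their total completions are hard. This was shown for parity decision trees in \cite{Gav25} and for communication protocols in \cite{GHR+26}. The work \cite{Wat26} made the upper bound zero-error and proved $\MA\not\subseteq\NP^{\BPP}$ in communication complexity; the ordinary oracle separation is from \cite{FFKL03}. Through the transfer principle of \cite{AW09}, these communication bounds yield algebraic oracles with the corresponding separations. They do not yield the collapse $\Pt=\BPP$, and our work lies in reconciling the collapse with the separations. Pseudodeterministic communication was also used in \cite{CHR25} to obtain algebrization barriers to circuit lower bounds.

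Our theorems concern proof techniques, and the unrelativized implications remain open. We also don't know whether the collapse can be extended to $\cls{BQP}$ or $\NP\cap\cls{coNP}$, or whether the extension can be multilinear in odd characteristic.


\subsection{Definitions} \label{sec:def}

Logarithms are base $2$. Time classes allow constant factors, and the prefix $\cls{pr}$ indicates a class of promise problems. A probabilistic machine is \emph{decisive} relative to an oracle if its acceptance probability lies in $[0,1/3]\cup[2/3,1]$ on every input.

For $A\colon\{0,1\}^*\to\{0,1\}$, let $A_m$ be the restriction to $\{0,1\}^m$. An \emph{extension} $\At$ consists of an $m$-variate polynomial $\At_{m,\F}$ over $\F$, for each $m$ and each finite field $\F$, that agrees with $A_m$ on $\{0,1\}^m$. All our extensions satisfy the degree bounds in \autoref{thm:linear}.

A \emph{query} is a triple $(m,\F,\alpha)$ with $\alpha\in\F^m$, and its answer is $\At_{m,\F}(\alpha)$. Its \emph{size} is $\max(m,\lceil\log|\F|\rceil)$. We write $\|S\|$ for the total size of a set $S$ of queries. Since queries must be written down, a computation of $T$ steps makes queries of total size at most $T$.

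A \emph{view} is a finite set of queries together with an answer for each, and its size is the total size of the queries. A query of size $s$ has at most $2^s$ possible answers. So on a fixed input, a deterministic machine running for $T$ steps has at most $2^T$ possible views, and a nondeterministic machine (with binary guesses) has at most $4^T$.


\section{Approach} \label{sec:approach}


\subsection{Intuition} \label{sec:intuition}

\paragraph{Intuition for $\Pt=\BPP$:} We treat the probabilistic machines one at a time, as is usual for generic oracles \cite{BI87,FFKL03}. If we can make a machine indecisive, we do so, and it defines no language. Otherwise it is decisive for every oracle we might still build. With ordinary oracles, such a machine has shallow deterministic decision trees \cite{IN88,Nis91}. With extensions this fails. For example, a random evaluation tests whether the multilinear extension of $A_m$ is zero, but no small view certifies that it is zero.

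So we store the answers of decisive machines in $A$. Storing them in plain form would give away too much. A zero test on part of the table would compute the OR of exponentially many answers, giving $\NP\subseteq\BPP=\Pt$ and hence $\prP=\prBPP$. We instead put the answers on the diagonal of an otherwise random matrix. A few queries to its extension then involve only a few of the answers.

\paragraph{Intuition for $\prZPP\not\subseteq\prP$:} We let a deterministic machine run while certain regions of the oracle are all $0$s. We then want to fill one region mostly with $1$s without changing the machine's view. The difficulty is that the view involves stored answers. These depend on the region, and they must stay correct.

Ignore the algebra for now. Suppose $f_1,\ldots,f_m$ are total functions of a string $z$, each with a randomized decision tree of depth $\Lambda$ and tiny error $\varepsilon$. Run all $m$ trees on $z$ with fresh coins, and freeze the bits they read. Then turn each unfrozen $0$ into a $1$ with probability $1/(2\Lambda)$, obtaining $z'$. Each run has the same output on $z'$ as on $z$, so it suffices that the runs are correct on both strings. This needs an argument for $z'$, which depends on the coins. But run $i$ freezes at most $\Lambda$ bits, so every outcome $z'$ is at most twice as likely as it would be with run $i$ omitted. Hence run $i$ errs on $z'$ with probability at most $2\varepsilon$. After $O(\Lambda)$ such iterations, most bits are $1$ and no $f_i$ has changed.

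Alternating small perturbations with fresh runs of a decisive algorithm is the method of \cite{Gav25}, developed further in \cite{GHR+26,Wat26}. The comparison with an omitted run resembles the use of differential privacy in adaptive data analysis \cite{DFH+15}. What we need from it is that \emph{the step size does not depend on $m$}. A run for one stored answer touches other stored answers, which need runs of their own. So $m$ ends up far larger than the number of iterations, and a step size of about $1/m$ would never finish.

\paragraph{Intuition for $\MA\not\subseteq\NP$:} Now the oracle must keep an $\MA$ promise at every length. A partly filled region breaks that promise, so we lose the guarantee that our machines are decisive there. As in \cite{Wat26}, we add a region of \emph{flags}, in which a single $1$ restores the promise. While filling, we raise a sparse random set of flags. With high probability no raised flag gets frozen, so we can lower them all at the end.


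\subsection{The masking lemma} \label{sec:masking}

We set $A_m$ and all its polynomials to zero when $m$ is odd or $0$. For $\ell\ge1$, a \emph{block} at \emph{level} $\ell$ consists of $A_{2\ell}$ and the polynomials $\At_{2\ell,\F}$. The strings $u\in\{0,1\}^\ell$ are the \emph{entries} at level $\ell$, and the \emph{value} of $u$ is $z_u=A(uu)$.

For $\alpha\in\F^m$, define the vector $v_\alpha\in\F^{\{0,1\}^m}$ by $v_\alpha(y)=\prod_j\bigl(\alpha_jy_j+(1-\alpha_j)(1-y_j)\bigr)$. If $\alpha$ is boolean, $v_\alpha$ is the unit vector $e_\alpha$. Given values $z$ for the entries at level $\ell$, we sample a block $\Enc(z)$ as follows.
\begin{itemize}
\item Let $X$ be a matrix over $\F_2$, with rows and columns indexed by $\{0,1\}^\ell$, that is uniformly random subject to having diagonal $z$. Set $A(uu')=X_{u,u'}$.
\item For $\F$ of characteristic $2$, set $\At_{2\ell,\F}(\alpha,\beta)=v_\alpha^\top Xv_\beta$ for $\alpha,\beta\in\F^\ell$. This is the multilinear extension.
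\item Independently for each $\F$ of odd characteristic, let $X^\F$ be a matrix over $\F$, indexed by $\{0,1\}^{2\ell}$, that is uniformly random subject to having diagonal $A_{2\ell}$. Set $\At_{2\ell,\F}(\alpha)=v_\alpha^\top X^\F v_\alpha$ for $\alpha\in\F^{2\ell}$.
\end{itemize}

It is known that a few evaluations of a random multiquadratic extension depend on only a few boolean values \cite{AW09,CCG+23,GOS24,QS26}. We need a version for $\Enc$ in which the relevant set of entries grows gradually as queries are added, like the amortized closure of \cite{EI25}.

\begin{lemma} \label{lem:masking}
To each finite set $S$ of level-$\ell$ queries we can assign a set $\cl(S)$ of level-$\ell$ entries, with $\cl(\emptyset)=\emptyset$, such that:
\begin{enumerate}
\item[(i)] If $S\subseteq S'$ then $\cl(S)\subseteq\cl(S')$ and $|\cl(S')\setminus\cl(S)|\le\|S'\setminus S\|$.
\item[(ii)] The joint distribution of the answers to $S$ in $\Enc(z)$ depends only on $(z_u)_{u\in\cl(S)}$.
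\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be a finite ordered set and $U\subseteq\F^I$ a subspace. Let $\piv(U)$ be the set of first nonzero positions of the nonzero vectors in $U$. This set is monotone in $U$, and $|\piv(U)|=\dim U$.

Suppose $Y\in\F^{I\times I}$ is uniformly random subject to having diagonal $a$. We claim that the distribution of the map $v\mapsto v^\top Y$ on $U$ depends only on $(a_i)_{i\in\piv(U)}$. Indeed, if $i\notin\piv(U)$ then $e_i\notin U$, so some $w$ has $w_i=1$ and $v^\top w=0$ for all $v\in U$. For $c\in\F$, the bijection $Y\mapsto Y+cwe_i^\top$ adds $c$ to $a_i$, preserves the rest of the diagonal, and preserves the map on $U$. This proves the claim.

Let $P(S)\subseteq\{0,1\}^{2\ell}$ be the union, over all $\F$ of odd characteristic, of $\piv\bigl(\spn\{v_\alpha:(2\ell,\F,\alpha)\in S\}\bigr)$. For each query $(\alpha,\beta)$ in $S$ over a field $\F_{2^k}$, use a fixed basis of that field over $\F_2$ to split $v_\alpha$ into $k$ component vectors over $\F_2$. Let $U(S)$ be the $\F_2$-span of all these components and of all $e_u$ such that $uu'\in P(S)$ for some $u'$. Define $\cl(S)=\piv(U(S))$.

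The sets $P(S)$, $U(S)$, $\cl(S)$ are monotone in $S$. One more query raises $\dim U(S)$ by at most $1$ in odd characteristic, and by at most $k$ over $\F_{2^k}$. This gives (i).

The map $v\mapsto v^\top X$ on $U(S)$ determines the answers in characteristic $2$, and it determines $A$ on $P(S)$. By the claim for each $X^\F$, the distribution of the remaining answers given $X$ depends only on $A$ on $P(S)$. So the claim for $X$ gives (ii).
\end{proof}

If $S$ has queries at several levels, $\cl(S)$ denotes the union of the sets for the individual levels. Property (i) still holds, and in particular $|\cl(S)|\le\|S\|$.


\section{\texorpdfstring{$\Pt=\BPP$}{P = BPP}} \label{sec:collapse}

We prove both theorems together, starting with part (a). Let $\gamma=1$ for \autoref{thm:linear} and $\gamma=2$ for \autoref{thm:quadratic}. From here on, an \emph{oracle} is a sequence of blocks, one per level, so it specifies both $A$ and $\At$.

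\paragraph{Requests and regions:} Let $(M_1,t_1),(M_2,t_2),\ldots$ list all pairs of a probabilistic oracle machine and a time-constructible bound $t_i(n)\ge n$. We stop $M_i$ and reject if it exceeds $t_i(|x|)$ steps on input $x$. An entry
\[u=1^i0x10^j\qquad\text{with}\qquad i\ge1,\quad j\ge0,\quad|u|\ge t_i(|x|)^\gamma\]
is a \emph{request} with \emph{index} $i$. Its \emph{correct value} $f_u$ is $1$ if $M_i^{\At}(x)$ accepts with probability greater than $1/2$, and $0$ otherwise. Note that $f_u$ depends only on levels at most $|u|^{1/\gamma}/2$.

At level $n+3$ we designate three \emph{regions} of $2^n$ entries each. The regions $H_{n,0}$, $H_{n,1}$, $F_n$ consist of the entries that begin with $000$, $001$, $010$, respectively. A region is \emph{empty} if all its values are $0$, and \emph{full} if at least two thirds of them are $1$. Level $n+3$ is \emph{invalid} if $F_n$ is empty and $H_{n,1}$ is neither empty nor full. In all other cases a level is \emph{valid}.

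\paragraph{Conditions:} A \emph{condition} consists of a number $h$, blocks for levels $1,\ldots,h$, and a finite set $K$ of indices. In a sequence of blocks that begins with the given ones, a level $\ell>h$ is \emph{legal} if it is valid and $z_u=f_u$ for every level-$\ell$ request $u$ with index in $K$. An oracle \emph{obeys} the condition if it begins with the given blocks and all its levels above $h$ are legal.

Every finite sequence that begins with the given blocks, and whose levels above $h$ are legal, can be continued to an obeying oracle. At each new level, we give the requests their correct values and set all other entries to $0$.

A condition is \emph{sound} if $M_i$ is decisive relative to every obeying oracle, for every $i\in K$. We start with the sound condition that has $h=2$, all-zero blocks, and $K=\emptyset$. We then use two kinds of update.
\begin{itemize}
\item To \emph{commit} to an obeying oracle up to a level $h'>h$, we adopt its first $h'$ blocks and keep $K$.
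\item To \emph{enroll} $i$, we add $i$ to $K$. We do this only if $M_i$ is decisive relative to every obeying oracle.
\end{itemize}
An oracle that obeys the updated condition also obeys the previous one, so both updates preserve soundness.

\paragraph{The stage for $M_i$:} Suppose that for some obeying oracle and some $x$, the acceptance probability of $M_i$ on $x$ lies in $(1/3,2/3)$. Then we commit to that oracle up to level $h+t_i(|x|)$, which makes $M_i$ indecisive for good. Otherwise we enroll $i$.

We interleave these stages with those of \autoref{sec:separations}, each of which commits. So $h$ tends to infinity, and the blocks define a final oracle. It obeys every condition along the way: the legality of a level depends only on the blocks up to that level, and the final oracle shares these with an oracle that obeys a later condition. In particular, all its levels are valid.

Now take a language in $\cls{BPTIME}^{\At}(t)$. It is decided by some $M_i$ with $t_i=O(t)$. This $M_i$ is decisive, so $i$ was enrolled, say when the condition had $h$ blocks. On input $x$, a deterministic machine forms the request $u=1^i0x10^j$ with $j=t_i(|x|)^\gamma+h$ and outputs $A(uu)=f_u$. This takes time $O(t^\gamma)$, proving part (a).


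\section{\texorpdfstring{$\prZPP\not\subseteq\prP$ and $\MA\not\subseteq\NP$}{prZPP is not in prP and MA is not in NP}} \label{sec:separations}

We prove parts (b) and (c). Both hard problems have unary inputs $1^n$.

In the promise problem \textsc{Which}, the answer is $b$ if $H_{n,b}$ is full and $H_{n,1-b}$ is empty. We sample an entry from each of the two regions and answer only if we see a $1$. This shows $\textsc{Which}\in\prZPP^A$.

The language \textsc{Flagged} contains $1^n$ iff $F_n$ is nonempty or $H_{n,1}$ is empty. Merlin names an entry of $F_n$. Arthur accepts if it has value $1$, or if a random entry of $H_{n,1}$ has value $0$. If $1^n\notin\textsc{Flagged}$, then $F_n$ is empty and, by validity, $H_{n,1}$ is full, so Arthur accepts with probability at most $1/3$. This shows $\textsc{Flagged}\in\MA^A$.

Both lower bounds come from the following lemma.

\begin{lemma} \label{lem:filling}
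Fix a sound condition, let $n$ be sufficiently large, and let $T=\lceil n\tau(n)\rceil$. Call an obeying oracle \emph{blank} if $H_{n,0}$, $H_{n,1}$, $F_n$ are all empty. Let $\mathcal{V}$ be a set of at most $4^T$ views, each of size at most $T$, such that every blank oracle is consistent with one of them. Then there is a $V\in\mathcal{V}$ such that for each $b\in\{0,1\}$, some obeying oracle consistent with $V$ has $H_{n,b}$ full and has $H_{n,1-b}$ and $F_n$ empty.
\end{lemma}

There is one stage for each deterministic or nondeterministic machine $N$ and each integer $c$, where $N$ is stopped after $c\tau(n)$ steps. In that stage we choose $n\ge c$ large enough for Lemma~\ref{lem:filling}, find an obeying oracle for which $N$ errs on $1^n$, and commit to it up to level $T$.

If $N$ is deterministic, let $\mathcal{V}$ be the set of its possible views on $1^n$. The view $V$ from the lemma determines an output $a$, and taking $b=1-a$ makes $N$ err on \textsc{Which}.

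If $N$ is nondeterministic and rejects $1^n$ for some blank oracle, it already errs on \textsc{Flagged}. Otherwise let $\mathcal{V}$ be the set of views of its accepting computations, and take $b=1$. Then $N$ accepts although $1^n\notin\textsc{Flagged}$.

The rest of this section proves Lemma~\ref{lem:filling}. We fix $b$ now; our choice of $V$ will not depend on it.

\paragraph{Parameters:} We work with the levels $h+1,\ldots,T$, which include $n+3$. Queries with $m$ odd or $m\le2h$ have fixed answers, so we omit them from now on. The \emph{band} of level $\ell$ is $\lfloor\log\ell\rfloor$ if $\gamma=1$, and $\lfloor\log\log\ell\rfloor$ if $\gamma=2$. The machine named by a request queries only bands below the request's own band. Let $L-1$ be the band of level $T$, and set
\[d=T^3\qquad\Lambda=2d^L\qquad\eta=\frac{1}{2\Lambda}\qquad J=4\Lambda\qquad B=T(Jd)^L\qquad\varepsilon=2^{-7T}.\]
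We have $\log B=O(L^2\log T)$. This is $O(n^{3/4})$ if $\gamma=1$, and $O(n/\log n)$ if $\gamma=2$. So for large $n$,
\[B\le2^{n/4}\qquad\text{and}\qquad\eta\ge2^{-n/2}.\]

\paragraph{Worlds:} Write $H=H_{n,b}$ and $F=F_n$. Let $R$ be the set of requests at levels $h+1,\ldots,T$ with index in $K$, so $|R|\le2^{T+1}$. Entries at these levels outside $H\cup F\cup R$ are \emph{idle}.

Neither the views in $\mathcal{V}$ nor the machines named in $R$ use fields of order above $2^T$, so we drop those fields from the blocks. (They can be put back using multilinear extensions.) For a sequence $\omega$ of blocks at levels $h+1,\ldots,T$, let $z_u(\omega)$ be the value of entry $u$. Let $\mu(\omega)$ be the product, over these levels, of the probability that $\Enc$ produces the block of $\omega$ from its values. A \emph{world} is such a sequence with $\mu(\omega)>0$ and all idle values $0$. There are finitely many worlds. A world is \emph{legal} if all its levels are, and then it can be continued to an obeying oracle.

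\paragraph{Programs:} A \emph{rule} $g$ gives, for each $u\in R$, a boolean function $g_u$ of the blocks in bands below that of $u$. The correct values $f=(f_u)$ form a rule. A \emph{program} is a rule $\pi$ in which each $\pi_u$ is given by a deterministic decision tree that queries only those lower bands, with total size at most $d$ on each path.

In a \emph{random program}, $\pi_u$ takes the majority of $100T+1$ runs of the computation named by $u$, with the coins fixed at random, independently for different $u$. Suppose all levels of a world $\omega$ below $|u|$ are legal. Those levels can be continued to an obeying oracle, so soundness applies to them. Hoeffding's inequality then gives
\begin{equation} \label{eq:error}
\Pr_\pi[\pi_u(\omega)\ne f_u(\omega)]~\le~e^{-100T/18}~\le~\varepsilon.
\end{equation}

\paragraph{Records:} A \emph{record} $\sigma$ consists of a set $S$ of queries, their answers, and the values of the entries in $\cl(S)$, all read off from some world. A world \emph{agrees} with $\sigma$ if it has these answers and values. The record is \emph{clean} if it gives no entry of $F$ the value $1$.

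For a record $\sigma$, a rule $g$, and densities $\theta=(p,q)\in[0,1)^2$, we define a distribution $D_{\sigma,g,\theta}$ on worlds. It samples the levels in increasing order. At each level it first chooses the values $z$. Entries in $\cl(S)$ get their recorded values. Among the others, those in $H$ are independently $1$ with probability $p$, those in $F$ are independently $1$ with probability $q$, each $u\in R$ gets the value of $g_u$, and idle entries get $0$. It then draws the block from $\Enc(z)$ conditioned on the recorded answers at that level.

By Lemma~\ref{lem:masking}(ii), the probability of the event we condition on depends only on $\sigma$. It is positive because $\sigma$ comes from a world. Let $\kappa(\sigma)\in(0,1]$ be the product of these probabilities over the levels. Then
\begin{equation} \label{eq:density}
D_{\sigma,g,\theta}(\omega)~=~\ind{\omega\text{ agrees with }\sigma}\cdot\frac{\mu(\omega)}{\kappa(\sigma)}\prod_{u\in(H\cup F\cup R)\setminus\cl(S)}\phi_u^{g,\theta}(\omega)
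\end{equation}
where, writing $z_u=z_u(\omega)$ and taking $0^0=1$,
\[\phi_u^{g,\theta}(\omega)~=~\begin{cases}p^{z_u}(1-p)^{1-z_u}&\text{if $u\in H$}\\q^{z_u}(1-q)^{1-z_u}&\text{if $u\in F$}\\\ind{z_u=g_u(\omega)}&\text{if $u\in R$.}\end{cases}\]
Even with $g=f$ the sampled world may be illegal, since a recorded value of a request need not be correct. We track
\[Z(\sigma,\theta)~=~\Pr_{\omega\sim D_{\sigma,f,\theta}}[\omega\text{ is legal}].\]
By \eqref{eq:density}, every legal $\omega$ and every rule $g$ satisfy
\begin{equation} \label{eq:compare}
D_{\sigma,g,\theta}(\omega)\le D_{\sigma,f,\theta}(\omega),\quad\text{with equality if $g_u(\omega)=f_u(\omega)$ for all $u\in R$.}
\end{equation}

\paragraph{Expanding a record:} Let $\sigma$ be a record with query set $S$, let $\pi$ be a program, and let $\omega$ agree with $\sigma$. Define $S^*=S^*(\pi,\omega)$ to be the smallest superset of $S$ that contains the queries $\pi_u$ makes on $\omega$, for every $u\in R\cap\cl(S^*)$. Since $\pi_u$ queries only levels below $|u|$, we can construct $S^*$ one level at a time from the top down. The \emph{expansion} $\sigma^*(\pi,\omega)$ is the record read off from $\omega$ on $S^*$. We need three facts about expansions.

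First, they stay small. Start from a record with $\|S\|\le T$ and expand it at most $J$ times, using any programs and worlds. Let $B_j$ be the total size of the resulting queries in bands $\ge j$. In each expansion, the queries added in these bands come from trees $\pi_u$ with $u$ recorded and in a band $\ge j+1$. By Lemma~\ref{lem:masking}(i) there are at most $B_{j+1}$ such $u$. So $B_j\le T+JdB_{j+1}$ and $B_L=0$, which gives $B_0\le B$. Hence
\begin{equation} \label{eq:size}
\text{the resulting record has at most $B\le2^{n/4}$ entries.}
\end{equation}

Second, one tree has little effect on an expansion. Fix $u\in R$. For $a\in\{0,1\}$, let $\pi^a$ be $\pi$ with $\pi_u$ replaced by the tree that outputs $a$ without querying. Let $S^+=S^*(\pi,\omega)$ and $S^-=S^*(\pi^a,\omega)$. By minimality, $S^-\subseteq S^+$. Each query in $S^+\setminus S^-$ is made by $\pi_u$ or by some $\pi_v$ with $v\in\cl(S^+)\setminus\cl(S^-)$. So if $\Delta_j$ is the total size of $S^+\setminus S^-$ in bands $\ge j$, Lemma~\ref{lem:masking}(i) gives $\Delta_j\le d(1+\Delta_{j+1})$, with $\Delta_L=0$. Hence, however large $S$ is,
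\begin{equation} \label{eq:lipschitz}
\cl(S^-)\subseteq\cl(S^+)\qquad\text{and}\qquad|\cl(S^+)\setminus\cl(S^-)|~\le~d+d^2+\cdots+d^L~\le~\Lambda.
\end{equation}

Third, we can compute the probability of an expansion exactly. Let $\sigma^*=\sigma^*(\pi,\omega)$ and $Y=(H\cup F\cup R)\cap(\cl(S^*)\setminus\cl(S))$. For $u\in R\cap\cl(S^*)$, the tree $\pi_u$ follows the same path on all worlds that agree with $\sigma^*$. This has two consequences. By the top-down construction, the worlds whose expansion is $\sigma^*$ are exactly those that agree with $\sigma^*$. Also, $\phi_u^{\pi,\theta}$ is constant on these worlds for each $u\in Y$. So by \eqref{eq:density}, on these worlds and for all $\theta$,
\begin{equation} \label{eq:lambda}
D_{\sigma,\pi,\theta}=\lambda_\theta(\sigma^*)\,D_{\sigma^*,\pi,\theta}\qquad\text{where}\qquad\lambda_\theta(\sigma^*)=\frac{\kappa(\sigma^*)}{\kappa(\sigma)}\prod_{u\in Y}\phi_u^{\pi,\theta}(\omega).
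\end{equation}
Summing over them shows that $\lambda_\theta(\sigma^*)$ is the probability that a sample from $D_{\sigma,\pi,\theta}$ has expansion $\sigma^*$.

\paragraph{The starting record:} For $0\le s\le J$, let $\theta_s=(p_s,q_s)$ where
\[p_s=1-(1-\eta)^s\qquad\qquad q_0=q_J=0\qquad\qquad q_s=2^{-n/2}\text{ for $0<s<J$.}\]
Consider $D_{\emptyset,f,\theta_0}$, where $\emptyset$ is the record with no queries. This distribution does not depend on $b$, and every world in its support is legal and continues to a blank oracle. So some $V\in\mathcal{V}$ is consistent with a sample with probability at least $4^{-T}$. This is our $V$.

Let $S$ be the query set of $V$. Since $|\cl(S)|\le T$, we can add values for $\cl(S)$ to obtain a clean record $\sigma_0$ with which the sample agrees with probability at least $8^{-T}$. By \eqref{eq:density}, $D_{\sigma_0,f,\theta_0}\ge D_{\emptyset,f,\theta_0}$ on the worlds that agree with $\sigma_0$. Therefore $Z(\sigma_0,\theta_0)\ge8^{-T}$.

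We will find records $\sigma_1,\ldots,\sigma_J$ with these invariants:
\[\text{$\sigma_s$ is an expansion of $\sigma_{s-1}$}\qquad\qquad\text{$\sigma_s$ is clean}\qquad\qquad Z(\sigma_s,\theta_s)\ge3/4\]

\paragraph{An iteration:} Let $0\le s<J$, and write $\sigma=\sigma_s$ with query set $S$. Write $\theta=(p,q)=\theta_s$ and $\theta'=(p',q')=\theta_{s+1}$. For a program $\pi$, consider the following experiment:
\[\text{draw }\omega\sim D_{\sigma,\pi,\theta},\qquad\text{let }\sigma^*=\sigma^*(\pi,\omega),\qquad\text{draw }\omega'\sim D_{\sigma^*,\pi,\theta'}.\]
We run it with a random program. Let $G$ be the event that $\omega$ is legal, $\pi_u(\omega)=f_u(\omega)$ for all $u\in R$, and $\sigma^*$ is clean. We will show that $\omega'$ is probably legal given $G$.

We first bound $\Pr[G]$. By \eqref{eq:compare} and \eqref{eq:error}, its first two requirements hold with probability at least $Z(\sigma,\theta)-|R|\varepsilon$. For the third, fix $\pi$. By \eqref{eq:lambda} and \eqref{eq:size}, each clean expansion $\sigma^*$ has
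\[\lambda_{(p,q)}(\sigma^*)~=~(1-q)^{|Y\cap F|}\,\lambda_{(p,0)}(\sigma^*)~\ge~(1-qB)\,\lambda_{(p,0)}(\sigma^*).\]
With densities $(p,0)$ the expansion is always clean, so the numbers $\lambda_{(p,0)}(\sigma^*)$ for clean $\sigma^*$ sum to $1$. Thus the third requirement fails with probability at most $qB$. This is $0$ if $s=0$ and at most $2^{-n/4}$ otherwise. In both cases,
\begin{equation} \label{eq:good}
\Pr[G]~\ge~Z(\sigma,\theta)-|R|\varepsilon-qB~\ge~8^{-T}/2.
\end{equation}

\paragraph{The program remains correct:} For a fixed program $\pi$ and a world $\xi$, let $P_\pi(\xi)$ be the probability in the experiment that $\sigma^*$ is clean and $\omega'=\xi$. Thus $\sum_\xi P_\pi(\xi)\le1$, and $P_\pi(\xi)=0$ unless $\xi$ agrees with $\sigma$. Define the ratios
\[r_v(0)=\frac{1-p}{1-p'},\quad r_v(1)=\frac{p}{p'}\quad\text{for $v\in H$,}\qquad\quad r_v(0)=\frac{1-q}{1-q'},\quad r_v(1)=0\quad\text{for $v\in F$.}\]
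All of them are at most $1/(1-\eta)$, since $q'\le\eta$. We claim that if $\xi$ agrees with $\sigma$, then
\begin{equation} \label{eq:reweight}
P_\pi(\xi)=D_{\sigma,\pi,\theta'}(\xi)\,W_\pi(\xi)\qquad\text{where}\qquad W_\pi(\xi)=\prod_{v\in(H\cup F)\cap(\cl(S^*(\pi,\xi))\setminus\cl(S))}r_v(z_v(\xi)).
\end{equation}
The only expansion that can lead to $\omega'=\xi$ is $\rho=\sigma^*(\pi,\xi)$. If $\rho$ is not clean, both sides are $0$, because $\sigma$ is clean and so the product has a factor $r_v(1)$ with $v\in F$. If $\rho$ is clean, then $\lambda_\theta(\rho)=W_\pi(\xi)\lambda_{\theta'}(\rho)$, and \eqref{eq:lambda} gives
\[P_\pi(\xi)~=~\lambda_\theta(\rho)\,D_{\rho,\pi,\theta'}(\xi)~=~W_\pi(\xi)\,\lambda_{\theta'}(\rho)\,D_{\rho,\pi,\theta'}(\xi)~=~W_\pi(\xi)\,D_{\sigma,\pi,\theta'}(\xi).\]
This proves \eqref{eq:reweight}.

Now fix $u\in R$ and let $a=\pi_u(\xi)$. By \eqref{eq:density}, $D_{\sigma,\pi,\theta'}(\xi)=D_{\sigma,\pi^a,\theta'}(\xi)$. By \eqref{eq:lipschitz}, $W_\pi(\xi)$ is $W_{\pi^a}(\xi)$ times at most $\Lambda$ further ratios, whose product is at most $(1-\eta)^{-\Lambda}\le2$. Applying \eqref{eq:reweight} to $\pi$ and to $\pi^a$, we get
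\begin{equation} \label{eq:omit}
P_\pi(\xi)~\le~2\bigl(P_{\pi^0}(\xi)+P_{\pi^1}(\xi)\bigr)\qquad\text{for every world $\xi$.}
\end{equation}
The right side does not involve $\pi_u$.

Let $E_u$ be the event that $\sigma^*$ is clean, all levels of $\omega'$ below $|u|$ are legal, and $\pi_u(\omega')\ne f_u(\omega')$. In the next display, $\xi$ ranges over the worlds that are legal below level $|u|$. Since $\pi_u$ is independent of the other trees, \eqref{eq:omit} and \eqref{eq:error} give
\begin{equation} \label{eq:bad}
\Pr[E_u]~=~\sum_\xi\mathbb{E}_\pi\Bigl[P_\pi(\xi)\,\ind{\pi_u(\xi)\ne f_u(\xi)}\Bigr]~\le~2\varepsilon\sum_\xi\mathbb{E}_\pi\bigl[P_{\pi^0}(\xi)+P_{\pi^1}(\xi)\bigr]~\le~4\varepsilon.
\end{equation}

\paragraph{Maintaining the invariants:} Given any $\pi$ and $\omega$, all levels of $\omega'$ are valid with probability at least $0.9$. Only level $n+3$ is in question, since the regions at other levels are idle. By \eqref{eq:size}, each of $H$ and $F$ has at least $2^n-2^{n/4}$ unrecorded entries. If $s+1<J$, those in $F$ are independently $1$ with probability $2^{-n/2}$, so $F$ is nonempty with probability at least $0.9$. If $s+1=J$, those in $H$ are independently $1$ with probability $p_J\ge1-e^{-2}>0.86$, so $H$ is full with probability at least $0.9$. When $H$ is full, $H_{n,1}$ is either full or idle.

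Suppose $G$ holds. Then $z_u(\omega')=\pi_u(\omega')$ for every $u\in R$. For $u\notin\cl(S^*)$, this is how $\omega'$ was sampled. For $u\in\cl(S^*)$, the value of $u$ and the path of $\pi_u$ are both recorded in $\sigma^*$, so
\[z_u(\omega')~=~z_u(\omega)~=~f_u(\omega)~=~\pi_u(\omega)~=~\pi_u(\omega').\]
If in addition all levels of $\omega'$ are valid but $\omega'$ is illegal, take a shortest $u\in R$ with $z_u(\omega')\ne f_u(\omega')$. For this $u$, the event $E_u$ holds. So by \eqref{eq:good} and \eqref{eq:bad},
\[\Pr[\omega'\text{ is legal}\mid G]~\ge~0.9-\frac{4|R|\varepsilon}{8^{-T}/2}~\ge~0.9-16\cdot2^{-3T}~\ge~3/4.\]
The event $G$ is determined by $\pi$ and $\omega$. Hence for some $(\pi,\omega)$ in $G$, a sample from $D_{\sigma^*,\pi,\theta'}$ is legal with probability at least $3/4$. By \eqref{eq:compare}, $Z(\sigma^*,\theta')\ge3/4$. This $\sigma^*$ is a clean expansion of $\sigma$, and we take it as $\sigma_{s+1}$.

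\paragraph{Conclusion:} Sample a world from $D_{\sigma_J,f,\theta_J}$. It agrees with $\sigma_0$, so it is consistent with $V$. The region $F$ is empty because $\sigma_J$ is clean and $q_J=0$, and $H_{n,1-b}$ is empty because it is idle. The world is legal with probability at least $3/4$, and as above, $H$ is full with probability at least $0.9$. So some world has all these properties, and continuing it to an obeying oracle proves Lemma~\ref{lem:filling}. This completes the proofs of Theorems~\ref{thm:linear} and~\ref{thm:quadratic}.


\section*{AI usage statement}

An AI system produced the results and the text of this paper.

\end{document}
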